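# Vector fields with one zero on rational homology projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider smooth projective varieties with a vector field whose zeros are isolated and of corank at most one. We prove that they are paved by affine spaces, although they need not admit any torus action. If there is a single zero, the variety has the Betti numbers of projective space and degenerates smoothly to a regular variety of the Borel subgroup of $\mathrm{SL}_2$. We classify these varieties up to dimension 11, and in all dimensions when they are cut out by quadrics or all their lines are free. Apart from projective spaces and odd quadrics, only four deformation types occur, in dimensions 3 and 5.

## 1. Introduction

Many invariants of a projective manifold can be read off at the zeros of a vector field. Bott [Bo] recovers the Chern numbers in this way, and Carrell and Lieberman [CL] the cohomology ring. If the field generates a torus, Białynicki-Birula [BB] obtains a paving by affine spaces. If it is nilpotent and rescaled by a torus, its zero scheme determines the ordinary and the equivariant cohomology [AC, BC, R].

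Much less is known when no torus is present. Konarski proved rationality for a single zero whose linear part is one Jordan block (see [HW, §1]). Hwang [Hw] treated small dimensions, and Hu and Wu [HW] recently proved rationality in general. Hu [Hu] raises the problem of an additive analogue of the Białynicki-Birula decomposition. He addresses Chow groups with rational coefficients and leaves the integral case open.

**Definition 1.1.** The *corank* of a zero of a vector field is the dimension of the kernel of the linear part at that zero.

**Theorem 1.2.** *Let $X$ be a smooth projective variety with a vector field whose zero set is finite and nonempty. Assume that every zero has corank at most one. Then $X$ is paved by affine spaces. In particular $CH_*(X)\cong H_*(X,\mathbb Z)$.*

The essential case is that of a single zero. Let $\mathbb P^d$ be the projective space of polynomials in $t$ of degree at most $d$.

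**Theorem 1.3.** *Let $X$ be a smooth projective variety of dimension $n\ge1$ with a vector field having exactly one zero. The zero has corank one if and only if $X$ has the Betti numbers of $\mathbb P^n$. In that case $X$ is Fano, of some index $i$, and the ample generator of $\operatorname{Pic}X$ embeds it as a translation-invariant subvariety of $\mathbb P^d$, where $d=n(n+1)/i$. Moreover, $X$ degenerates smoothly to a subvariety which is also invariant under rescaling $t$.*

Conversely, every smooth translation-invariant subvariety of $\mathbb P^d$ is of this kind. This includes all smooth $\mathrm{SL}_2$-invariant varieties of binary forms, such as the threefolds of Mukai and Umemura [MU]. Hu and Wu [HW] classify the case $n=3$. According to [Hu, §3], Konarski found examples cut out by quadrics, among them a fivefold, and suggested that equations of higher degree might give more. The analogous problem for Hamiltonian circle actions, posed by Tolman [To], is open already for $n=5$ [Li].

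**Theorem 1.4.** *Let $X\subset\mathbb P^d$ be as in Theorem 1.3. Assume one of the following:*

- *(a) $n\le 11$;*
- *(b) $X$ is cut out scheme-theoretically by quadrics in $\mathbb P^d$;*
- *(c) every line on $X$ is free, i.e. $T_X$ is nef on it.*

*Then $X$ is one of:*

1. *$\mathbb P^n$, or a quadric of odd dimension;*
2. *the quintic del Pezzo threefold $V_5$, or a prime Fano threefold of genus 12;*
3. *a five-dimensional linear section of the spinor tenfold, or the adjoint fivefold of $G_2$.*

*Each of these six types contains a variety with a vector field having exactly one zero.*

We do not obtain the classification for $n\ge12$ without (b) or (c). Nor do we obtain a paving for zeros of higher corank.

This paper is organised as follows. Section 2 collects background material. In Section 3 we construct the degeneration and the paving. In Section 4 we derive constraints on the torus weights of the limit. The main one is a parity condition, obtained by specialising the $\chi_y$-genus. Section 5 proves the classification, and Section 6 gives the examples and the remaining problems.

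## 2. Background material

### 2.1. Notation

Varieties are complex and irreducible, and $[a,b]$ is an interval of integers. We write $a_j$ for the coefficient of $t^j$, and $y_j=a_j/a_0$ for the coordinates on the chart $\mathbb A^d\subset\mathbb P^d$. Both have *weight* $j$.

The group $\mathbb G_a$ acts by translating $t$. Its only fixed point is the class $o$ of the constants, and its vector field is
$$Vy_j=(j+1)y_{j+1}-y_1y_j,\qquad y_{d+1}=0. \tag{2.1}$$
The torus $\mathbb C^\times$ acts by $(h_s\sigma)(t)=\sigma(t/s)$. It normalises the translations, and $\lim_{s\to0}h_s\sigma$ is the leading monomial of $\sigma$. A smooth closed subvariety invariant under both groups is called *regular*.

### 2.2. Vector fields and group actions

Let $X$ be smooth projective with a vector field whose zero set is finite and nonempty. By [HW, §§3–4], the flow is dense in a group $T\times U$, where $T$ is a torus and $U$ is trivial or $\mathbb G_a$. If there is only one zero, $T$ is trivial. A $\mathbb G_a$-action on $X$ with finitely many fixed points has exactly one.

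By Borel's fixed point theorem, *every nonempty closed invariant subset then contains that fixed point*. We use this throughout.

By [CL], the ring of functions on the zero scheme has an increasing filtration whose associated graded ring is $H^*(X,\mathbb C)$. For regular varieties there is a sharper statement.

**Theorem 2.1** ([BC], [R, §5.1]). *If $Y\subset\mathbb P^d$ is regular, then $\operatorname{Spec}H^*_{\mathbb C^\times}(Y,\mathbb C)$ is the zero scheme in $Y\times\mathbb A^1$ of $V+\lambda E$, where $E$ generates the torus. It is a reduced closed subscheme of the corresponding scheme for $\mathbb P^d$.*

The scheme for $\mathbb P^d$ is a union of lines indexed by the monomials. Hence, with $x$ the hyperplane class,
$$H^*_{\mathbb C^\times}(Y,\mathbb C)=\mathbb C[x,\lambda]\Big/\prod_{t^c\in Y}(x-c\lambda). \tag{2.2}$$
In particular $Y$ has the Betti numbers of a projective space.

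## 3. Degeneration and cell decomposition

Assume that $\mathbb G_a$ acts on a smooth projective variety $X$ of dimension $n\ge1$ with a single fixed point $o$, of corank one.

**Lemma 3.1.** *Let $L$ be an ample line bundle with a section $\sigma$ not vanishing at $o$. Then there is an equivariant embedding $X\subset\mathbb P^d$ with $\mathcal O(1)|_X=L$, and $y_1,\dots,y_n$ are local coordinates on $X$ at $o$.*

*Proof.* Linearise $L$ and send $p$ to the polynomial $\sigma_p(t)=(t^*\sigma)(p)$. The base locus is closed, invariant and misses $o$, so it is empty. We get a finite equivariant map $\varphi\colon X\to\mathbb P^d$. Its fibre over the constants is finite and invariant, hence equal to $\{o\}$.

A nontrivial orbit extends to a map $\mathbb P^1\to X$ sending $\infty$ to $o$. Its tangent vector at $\infty$ lies in the kernel of the linear part of $V$. Along the orbit,
$$y_1=\sigma_p'/\sigma_p=(\deg\sigma_p)\,t^{-1}+O(t^{-2}).$$
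So $dy_1$ is nonzero on this kernel, as in [HW, §5]. The kernel is a line, so $dy_1$ is a cyclic vector in $T_o^*X$. By (2.1), $dy_1,\dots,dy_n$ is a basis.

Thus the cokernel of $\mathcal O\to\varphi_*\mathcal O_X$ vanishes at $\varphi(o)$. Its support is invariant, hence empty. ∎

Let $\mathcal X\subset\mathbb P^d\times\mathbb A^1$ be the closure of $\bigcup_{s\ne0}h_s(X)\times\{s\}$. It is flat over $\mathbb A^1$ and invariant under translations. Let $X_0$ be its fibre over $0$. Near $o$, the variety $X$ is given by convergent series $y_j=f_j(y_1,\dots,y_n)$ for $j>n$. The next lemma is a nonlinear form of Fuchs' criterion.

**Lemma 3.2.** *Every monomial of $f_j$ has weight at least $j$.*

*Proof.* Let $Y$ be an irreducible component of $X_0$. It is invariant, has dimension $n$ and contains $o$. Take $r$ maximal such that $y_1,\dots,y_r$ are algebraically independent on $Y$. Let $K$ be the algebraic closure of $\mathbb C(y_1,\dots,y_r)$ in $\mathbb C(Y)$.

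Then $y_{r+1}\in K$, so $V(K)\subset K$ by (2.1). By (2.1) again, $K$ contains every $y_j$. Hence $r=n$.

On $\mathcal X$, for bounded $y$ and small $s$, we have
$$s^jy_j=f_j(sy_1,\dots,s^ny_n).$$
Suppose the lowest weight in $f_j$ is $e<j$. Dividing by $s^e$ and letting $s\to0$ gives a nonzero polynomial in $y_1,\dots,y_n$ which vanishes on $Y$. This is a contradiction. ∎

**Proposition 3.3.** *The map $\mathcal X\to\mathbb A^1$ is smooth, $X_0$ is regular, and $X_0\cap\mathbb A^d$ is the graph of polynomials in $y_1,\dots,y_n$. The polynomials in $X$ of a given degree, if there are any, form an affine space.*

*Proof.* By Lemma 3.2, near $(o,0)$ the space $\mathcal X$ is the graph of the holomorphic functions $s^{-j}f_j(sy_1,\dots,s^ny_n)$. The non-smooth locus of the map is therefore a closed invariant subset of $X_0$ missing $o$, so it is empty. At $s=0$ these functions are weighted homogeneous polynomials. This gives the first sentence.

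Let $z\in\mathbb C^\times$ act on $\mathcal X$ by $(\sigma,s)\mapsto(h_z\sigma,zs)$. The fixed points are the monomials $t^c\in X_0$. By [BB], the attracting cell of $t^c$ is an affine space with positive weights.

On this cell $s$ is a function of weight one, hence a linear form. It is nonzero because $\mathcal X\to\mathbb A^1$ is smooth. So the locus $s=1$ in the cell is an affine space. It consists of the polynomials of degree $c$ in $X$. ∎

*Proof of Theorem 1.2.* Let $F$ be a component of $X^T$. Either $F$ is a point, or $U=\mathbb G_a$ acts on it with a single fixed point, of corank one. By Proposition 3.3, $F$ is paved by affine spaces.

By [BB], $X$ is filtered by the attracting sets of the components $F$. Over a cell of $F$, the attracting set is an affine space bundle with a contracting torus action. Over an affine base such a bundle is a vector bundle, and here it is trivial by the Quillen–Suslin theorem. This gives the paving. For the Chow groups see [Fu, Example 19.1.11]. ∎

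*Proof of Theorem 1.3.* If $X$ has the Betti numbers of $\mathbb P^n$, then $H^*(X,\mathbb C)$ is generated by an ample class. By [CL], the local ring of the zero scheme is generated by one element. So the corank is one. The converse follows from Proposition 3.3 and (2.2).

Both $X$ and $X_0$ are uniruled with Picard group $\mathbb Z$, hence Fano. The complement of $X_0\cap\mathbb A^d\cong\mathbb A^n$ in $X_0$ is an irreducible divisor generating $\operatorname{Pic}X_0$. Its equation is a section not vanishing at $o$. By Kodaira vanishing this section extends to the nearby fibres, which are isomorphic to $X$.

We may therefore repeat the construction with $L$ the ample generator. We take $d$ to be the largest degree that occurs. The formula for $d$ is (4.3) below. ∎

*Remark 3.4.* If $X$ is already regular, the section just used is an eigenvector of the torus. So the new embedding is regular, for the same torus action.

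## 4. Weights of regular varieties

In this section $X\subset\mathbb P^d$ is regular of dimension $n$, and embedded by the generator $L$. We write $-K_X=iL$ and $m=n+1-i$.

### 4.1. Localisation

By (2.2), $X$ contains $n+1$ monomials $t^{c_l}$, with $0=c_0<\dots<c_n=d$. Let $U_l$ be the cell of polynomials of degree $c_l$. The locus $\{\deg\le c_{l-1}\}$ is a hyperplane section of $\{\deg\le c_l\}$, so $\dim U_l=l$.

The affine tangent space at $t^{c_l}$ is spanned by $t^{c_l}$ and the monomials $t^{c_l+w}$, where $w$ runs over a set $W_l$ of $n$ *distinct* nonzero integers. Exactly $l$ of them are negative. We have $W_0=[1,n]$, and translation gives $-1\in W_l$ for $l\ge1$. Let $W_l^+$ be the set of positive elements, and $W_l^-$ the set of absolute values of the negative ones.

The holomorphic Lefschetz formula for the $\chi_y$-genus [AB, Kos] reads
$$\sum_{l=0}^nF_l=\sum_{l=0}^nu^l,\qquad F_l=\prod_{w\in W_l}\frac{1-uq^w}{1-q^w}. \tag{4.1}$$
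We expand in powers of $q$. We often use that a product $\prod_j(1-q^j)^{\varepsilon_j}$ determines its exponents. The first part of the next lemma is Kosniowski's pairing of smallest weights [Kos].

**Lemma 4.1.** *We have $1\in W_l$ for $l<n$, and $W_n=-W_0$. Moreover, for $g=2,3$ and $g-1\le l\le n-g$,*
$$g\in W_l\iff-g\in W_{l+1}.$$

*Proof.* A weight $g>0$ contributes the factor $1+(1-u)q^g+O(q^{2g})$. The weight $-g$ contributes $u\bigl(1+(1-u^{-1})q^g+O(q^{2g})\bigr)$.

We compare with $\mathbb P^n$, whose weights are $W_l^{\mathbb P}=[-l,n-l]\setminus\{0\}$. Put $\eta_l(w)=[w\in W_l]-[w\in W_l^{\mathbb P}]$, where a bracket is $1$ if the statement holds and $0$ otherwise. In the difference of the two identities (4.1), the weights $\pm g$ contribute
$$(1-u)\sum_lu^l\bigl(\eta_l(g)-\eta_{l+1}(-g)\bigr) \tag{$*$}$$
to the coefficient of $q^g$. For $g=1$ this gives $\eta_l(1)=0$.

Now put $u=q^{-1}$ in (4.1). Only $F_n$ survives, and we get
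$$\prod_{b\in W_n^-}\frac{1-q^{b+1}}{1-q^b}=\frac{1-q^{n+1}}{1-q}.$$
Hence $W_n^-=[1,n]$.

For $g=2$, the expression $(*)$ is the whole coefficient, so it vanishes. The numbers $\eta_l(\pm2)$ are nonzero only for $0<l<n$, where both weights $\pm1$ are present. Their contribution to $q^3$ is thus $2-u-u^{-1}$ times their contribution to $q^2$, which is zero. So $(*)$ vanishes for $g=3$ too. ∎

The class of $\overline U_1$ generates $H_2(X,\mathbb Z)$, and this curve has degree $c_1$. The one-dimensional cell of the opposite decomposition also gives a generator. It has tangent weight $1$, hence degree $d-c_{n-1}$. Therefore $c_1=1$ and $c_{n-1}=d-1$.

Let $e_l=\deg\overline U_l$. Localisation and Poincaré duality give
$$e_l=\frac{\prod_{j<l}(c_l-c_j)}{\prod_{b\in W_l^-}b},\qquad e_n=\frac{\prod_{j\ne l}(c_j-c_l)}{\prod_{w\in W_l}w},\qquad e_n=e_le_{n-l}. \tag{4.2}$$

Write $p_j(W)=\sum_{w\in W}w^j$. By (2.2), $p_j(W_l)$ is a polynomial in $c_l$ of degree at most $j$. Since $W_n=-W_0$, we obtain
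$$p_1(W_l)=\tfrac{n(n+1)}2-ic_l,\qquad id=n(n+1), \tag{4.3}$$
and, for $n\ge2$,
$$p_2(W_l)-p_2(W_0)=\beta c_l(d-c_l),\qquad\text{where } 2\operatorname{ch}_2(T_X)=-\beta x^2. \tag{4.4}$$
From now on $n\ge2$. We put $\Delta=p_2(W_1)-p_2(W_0)=\beta(d-1)$.

### 4.2. The substitution $u=q^2$

Let $\mathcal D=\{l\ge1:-2\notin W_l\}$, so that $1\in\mathcal D$. At $u=q^2$ the terms $F_l$ with $l\notin\mathcal D\cup\{0\}$ vanish. For $l\in\mathcal D$ we get $F_l=-q^{2l-1}T_l$, where
$$T_l=\prod_{a\in W_l^+}\frac{1-q^{a+2}}{1-q^a}\prod_{b\in W_l^-,\ b\ge3}\frac{1-q^{b-2}}{1-q^b}.$$
Substituting the known value of $F_0$, the identity (4.1) becomes
$$\sum_{l\in\mathcal D}q^{2l-2}T_l=\frac{(1-q^n)(1-q^{n+1})}{(1-q)(1-q^2)}. \tag{4.5}$$

The right-hand side is the value of $T_1$ for $W_1^+=[1,n-1]$. So if $\mathcal D=\{1\}$, then $i=n+1$ and $X=\mathbb P^n$. Assume from now on that this is not the case, and **let $k+1$ be the second smallest element of $\mathcal D$**.

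By (4.5), the sets $W_1^+$ and $[1,n-1]$ first differ at $2k$. They have the same size. Hence $2k$ is the least positive integer missing from $W_1$, and
$$n\ge2k+1,\qquad i\le2k+1.$$

For $l\in\mathcal D$, let $r_l$ be the least odd $r>0$ such that $r\notin W_l$ or $-(r+2)\in W_l$. Let $N$ be the odd number among $n$ and $n+1$.

**Lemma 4.2.** *For every $l\in\mathcal D$ we have $2l-2+r_l\ge N$, with equality for exactly one $l$. In particular $W_1$ contains all positive odd numbers below $n$.*

*Proof.* Write $(1-q)T_l=\prod_j(1-q^j)^{\varepsilon_j}$. For odd $r$, the sum of the $\varepsilon_j$ over odd $j\le r$ telescopes to
$$1-[r\in W_l]+[-(r+2)\in W_l]\ \ge\ 0.$$
So the first nonzero $\varepsilon_j$ with $j$ odd occurs at $j=r_l$, and it is positive. The lowest term of odd degree in $(1-q)T_l$ is therefore a negative integer times $q^{r_l}$.

Multiply (4.5) by $1-q$. On the left, the terms of lowest odd degree cannot cancel. On the right, the lowest term of odd degree is $-q^N$. ∎

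The *mirrored* sets $-W_{n-l}$ also satisfy (4.1) and Lemma 4.1. So everything in this subsection applies to them as well.

**Lemma 4.3.** *If $n\le2k+2$, then $W_{n-1}=-W_1$.*

*Proof.* By (4.3) and (4.4), the sets $W_1^+$ and $W_{n-1}^-$ have the same sum and the same sum of squares. Each has the form $\{j+\pi_{n-j}:1\le j<n\}$ for a partition $\pi$ of $m$. The sum of squares is strictly increasing in the dominance order.

For $W_1^+$ the partition is $(m)$ if $n=2k+1$. It is $(m-1,1)$ if $n=2k+2$, by Lemma 4.2. Each of these is comparable with every partition of $m$, so the two partitions coincide. ∎

### 4.3. Integrality

**Lemma 4.4.** *If $n\ge4$, then $d-1$ is not a prime larger than $n$. If $k\ge2$, then $c_2=2$ and $d-1$ divides $\Delta$.*

*Proof.* Such a prime $d-1=c_{n-1}$ would divide $e_n=c_1\cdots c_n/n!$. By (4.2), it divides neither $e_2$ nor $e_{n-2}$. This contradicts $e_n=e_2e_{n-2}$.

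Let $k\ge2$. Then $n\ge5$, $[1,3]\subset W_1$ and $W_2^-=\{1,2\}$. By Kodaira vanishing and [AB], the character of $H^0(X,L)$ is
$$\sum_l\frac{q^{c_l}}{\prod_{w\in W_l}(1-q^w)}.$$
Consider the coefficient of $q^5$. The terms $l=0$ and $l=1$ contribute $7$ and $-7$. The term $l=2$ starts with $q^{c_2+3}$, and the later terms have order at least $9$. The coefficient is positive because of the section $a_5$. Hence $c_2=2$.

Now $e_2=1$, and integrating $2\operatorname{ch}_2(T_X)$ over $\overline U_2$ shows that $\beta\in\mathbb Z$. ∎

## 5. Classification

We keep the notation of Section 4. The degree of $X$ is $e_n=c_1\cdots c_n/n!$. Comparing the cases $l=0$ and $l=1$ of (4.2) gives
$$\prod_{j\ge2}\Bigl(1-\frac1{c_j}\Bigr)=\frac1{n!}\prod_{w\in W_1^+}w. \tag{5.1}$$

### 5.1. The case $k=1$

**Proposition 5.1.** *If $k=1$, then $(n,i,e_n)$ is one of $(3,3,2)$, $(3,2,5)$, $(3,1,22)$, $(5,3,18)$.*

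*Proof.* We have $i\le3$. If $n=3$, then $d=12/i$ and $e_3=d(d-1)/6$.

Let $n\ge4$. Then $3\in W_1$ by Lemma 4.2. The sum of $W_1^+$ exceeds that of $[1,n]\setminus\{2\}$ by $3-i$. Lemma 4.4 excludes $i=1$ for $n=4,5$. This leaves the following cases:

- $n=4$ and $W_1^+=\{1,3,5\}$;
- $n=5$ and $W_1^+=\{1,3,4,5\}$ or $\{1,3,4,6\}$;
- $n\ge6$ and $4,5\in W_1$, where we use Lemma 4.2 for the weight $5$.

Suppose $W_1^+=\{1,3,4,5\}$. Then $i=3$ and $d=10$, and (5.1) reads $(3c_2-8)(3c_3-8)=40$. So $(c_2,c_3)=(4,6)$ and $e_5=18$.

We exclude the other cases. Put $u=0$ in (4.1) and multiply by
$$\prod_{j\ge1}(1-q^j)=1-q-q^2+q^5+q^7-\cdots.$$
Let $\gamma_j=[j\notin W_1]$. Modulo $q^8$, the terms with $l\ge2$ add up to
$$([n<5]+1-\gamma_4)\,q^5+([n<6]-\gamma_4-\gamma_5)\,q^6+([n<7]+1-\gamma_5-\gamma_6)\,q^7. \tag{5.2}$$
In all remaining cases this starts with $q^5+0\cdot q^6$. The $l$-th term equals
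$$(-1)^l\prod_{b\in W_l^-}\frac{q^b}{1-q^b}\prod_{g>0,\ g\notin W_l}(1-q^g).$$

The coefficient of $q^5$ forces $W_2^-=\{1,4\}$. That of $q^6$ then forces $W_3^-=\{1,2,3\}$. By Lemma 4.1, $1,2\in W_2$ and $1\in W_3$. So the coefficient of $q^7$ is $1-1=0$.

By (5.2), this requires $n\ge7$ and $6\notin W_1$. Hence $n=7$, $i=1$ and $W_1^+=\{1,3,4,5,7,8\}$. Then $d=56$ and $\beta=5/11$.

By (4.3), the five elements of $W_2^+$ have sum $33-c_2$, so $c_2\le18$. Integrality in (4.4) gives $c_2\in\{11,12\}$, and $p_2(W_2)\ge365$. But five distinct positive integers with sum at most $22$ give $p_2(W_2)\le17+174$. This is a contradiction. ∎

### 5.2. The cases $n=2k+1$ and $n=2k+2$

**Proposition 5.2.** *Assume $k\ge2$ and $n=2k+1$. Then either $i=n$ and $-3\in W_{k+1}$, or $(n,i,e_n)=(5,3,12)$ and $W_1=\{-1,1,2,3,7\}$.*

*Proof.* We first show that $X$ contains all polynomials of degree at most $k$. Let $P=y_{n+1}-f_{n+1}$. Let $\mathcal P=a_0^sP$ be its homogenisation, of degree $s$ and not divisible by $a_0$.

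Since $-1,1,\dots,2k-1\in W_1$, the functions $a_0/a_1,a_2/a_1,\dots,a_{2k}/a_1$ are part of a coordinate system on $X$ at the point $t$. The nonzero polynomial $\mathcal P(0,1,a_2,\dots)$ vanishes on $\{a_0=0\}$ near that point. It must therefore involve some $a_j$ with $j>2k$. If $a_j$ is given weight $j-1$, this polynomial has weight $n+1-s$. Hence $n+1-s\ge2k$, that is, $s\le2$.

As $\mathcal P$ has weight $2k+2$, it vanishes on polynomials of degree at most $k$. So do $VP,V^2P,\dots$. By (2.1), these functions together with $P$ cut out $X\cap\mathbb A^d$. This proves the claim. In particular $c_k=k$ and $W_k^-=[1,k]$.

We have $W_1^+=[1,n-2]\cup\{w\}$, where $w=n-1+m$. By Lemma 4.3, the mirrored sets have the same $k$. Lemma 4.1 then gives $\mathcal D=\{1,k+1\}$, for both systems. So (4.5) yields
$$T_{k+1}=\frac{(1-q^n)(1-q^m)}{(1-q)(1-q^w)}.$$
Comparing exponents and dividing by $q^2-1$, we get
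$$\sum_{a\in W^+}q^a-\sum_{b\in W^-,\ b\ge3}q^{b-2}=\sum_{j=0}^{k-1}\bigl(q^{2j+1}-q^{m+2j}\bigr), \tag{5.3}$$
both for $W=W_{k+1}$ and for $W=-W_k$. If $m=1$, then $1\in W_{k+1}$ forces $-3\in W_{k+1}$.

Let $\mu=m-1>0$, and take $W=-W_k$, so that $W^+=[1,k]$. The least odd number above $k$ is at most $2k-1$. Its term on the right of (5.3) must cancel. Hence $\mu$ is even and $\mu\le k+1$.

Equation (5.3) also determines $W_k^+$, and gives
$$p_2(W_k)-p_2(W_0)=k\bigl(\mu(\mu+n+3)-(k+2)(n-2)\bigr).$$
On the other hand, $\Delta=(n+\mu)^2-2n(n-1)$ and $d=n(n+1)/(n-\mu)$. Substituting in (4.4) for $l=k$ and clearing denominators, we obtain
$$\mu(k-1)\bigl(2(k+1)(2k-1)-(2k+3)\mu-\mu^2\bigr)=0.$$
The bound $\mu\le k+1$ forces $k\le6$. For $k=2,\dots,6$, the only integer solutions with $\mu>0$ are $(k,\mu)=(2,2)$ and $(6,7)$. The second has $\mu$ odd.

So $n=5$, $i=3$ and $w=7$. By (5.1), $c_3=8$, whence $e_5=12$. ∎

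**Proposition 5.3.** *The case $k\ge2$, $n=2k+2$ does not occur.*

*Proof.* By Lemmas 4.3 and 4.1, both $k+1$ and $k+2$ lie in $\mathcal D$. If $3\notin W_{k+1}$, then $r_{k+1}\le3$. Otherwise $-3\in W_{k+2}$ by Lemma 4.1, and $r_{k+2}=1$.

In both cases, the equality in Lemma 4.2 is attained by some $l>1$. It is therefore not attained by $l=1$, and so $n+1\in W_1$.

Thus $W_1^+=[1,n-3]\cup\{n-1,n+1\}$ and $i=n-2$. As $i$ divides $n(n+1)$, we get $n=8$ and $d-1=11$. This contradicts Lemma 4.4. ∎

### 5.3. The case $k=2$

**Proposition 5.4.** *The case $k=2$, $n\ge7$ does not occur.*

*Proof.* Lemma 4.2 gives $-3\notin W_3$, and also $-2\notin W_3$. By Lemma 4.1, $W_2$ consists of $-2,-1,1$ and $n-3$ integers which are at least $4$. Since $c_2=2$, by (4.3) the sum of these integers exceeds that of $[4,n]$ by $8-2i$. So $i\le4$.

The set $W_1^+$ arises from $[1,n]\setminus\{4\}$ by raising its top elements according to a partition of $5-i$. Hence the possible values of $\Delta$ are:

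| $i$ | $\Delta$ |
|---|---|
| 4 | $2n-14$ |
| 3 | $4n-13\pm2$ |
| 2 | $6n-12+\{0,\pm6\}$ |
| 1 | $8n-11+\{0,\pm4,\pm12\}$ |

By Lemma 4.4, $\Delta$ is divisible by $d-1=n(n+1)/i-1$. For $n\ge7$ this happens only if $(n,i,\beta)=(7,4,0)$ or $(10,2,1)$.

In these two cases (4.4) requires $p_2(W_2)=140$ and $491$, respectively. The description of $W_2$ gives $p_2(W_2)=132$ and $p_2(W_2)\le473$. ∎

### 5.4. Proof of Theorem 1.4

The varieties $X$ and $X_0$ have the same dimension, index and degree. Let $k$ be the invariant of $X_0$. Suppose that $X_0=\mathbb P^n$, or $k\le2$, or $n\le2k+2$. By Propositions 5.1–5.4, either $i\ge n$, or $(n,i,e_n)$ is one of
$$(3,2,5),\quad(3,1,22),\quad(5,3,12),\quad(5,3,18).$$

By the Kobayashi–Ochiai theorem, $i=n+1$ gives $\mathbb P^n$ and $i=n$ gives a quadric. The quadric has odd dimension by its Betti numbers. The two triples with $n=3$ give $V_5$ and the prime threefolds of genus 12 [IP]. By Mukai's theorem [Mu, Me], a Fano fivefold of Picard number one and index three is a linear section of the spinor tenfold if its degree is 12. It is the adjoint variety of $G_2$ if its degree is 18.

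It remains to exclude $k\ge3$, $n\ge2k+3$ under each of the three assumptions.

**Case (a).** Here $n\in\{9,10,11\}$. The set $W_1^+$ contains $[1,5]$ and the odd numbers below $n$. It has two further elements if $n=9$ or $10$, and three if $n=11$. Their sum is $24-i$, $25-i$ and $36-i$, respectively. The weight $6$ is absent for $n=9,10$, and $6$ or $8$ is absent for $n=11$.

The index divides $n(n+1)$ and is at most $2k+1$. Lemma 4.4 excludes the values for which $d-1$ is $17$, $29$, $43$, $89$, $109$ or $131$. All remaining possibilities are listed below.

| $n$ | $i$ | $d-1$ | possible $\Delta$ |
|---|---|---|---|
| 9 | 6 | 14 | $-16$ |
| 9 | 2 | 44 | $64,70,80$ |
| 10 | 5 | 21 | $9$ |
| 10 | 2 | 54 | $66,70,90$ |
| 11 | 6 | 21 | $-12,6,12$ |
| 11 | 4 | 32 | $34,40,56,62,72$ |
| 11 | 2 | 65 | $70,84,90,100,110,116,126,140$ |

In no case does $d-1$ divide $\Delta$, contrary to Lemma 4.4.

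For the other two cases, note that $c_1=1$. So $X$ and $X_0$ both contain the line $C$ of polynomials of degree at most one. Write $\widehat T_t$ for the affine tangent space at the point $t\in C$. As $\mathcal X\to\mathbb A^1$ is smooth, $\widehat T_tX_0$ is spanned by the leading monomials of the elements of $\widehat T_tX$.

**Case (b).** The lowest weight part of a quadric containing $X$ vanishes on $X_0$, where $y_1,\dots,y_n$ are independent. So all monomials of the quadric have weight at least $n+1$. Its differential at the point $t$ then involves only the $a_j$ with $j\ge n$.

Hence $\widehat T_tX$ contains all polynomials of degree at most $n-1$. This gives $[1,n-2]\subset W_1$, that is, $n=2k+1$.

**Case (c).** Let $Y$ be $X$ or $X_0$. The affine tangent spaces of $Y$ along $C$ form a subbundle $\mathcal O^2\oplus N_{C/Y}(-1)$ of a trivial bundle. Its trivial part is the largest translation-invariant subspace of $\widehat T_tY$. For both choices of $Y$, this is the space of polynomials of degree at most $2k$.

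So $N_{C/Y}$ has $2k-1$ summands $\mathcal O(1)$, the other summands have nonpositive degree, and the total degree is $i-2$. Thus $C$ is free on $Y$ exactly when $i=2k+1$. In particular $C$ is free on $X_0$. The non-free lines form a closed invariant set, and $C$ is the only invariant line. Hence all lines on $X_0$ are free.

The lines on $X_0$ through $o$ therefore form a smooth scheme $M\subset\mathbb P(T_oX_0)$ of dimension $p=2k-1$. Differentiation identifies $\mathbb P(T_oX_0)$ with the polynomials of degree at most $n-1$. Every component of $M$ contains the fixed point, so $M$ is connected and regular. By Remark 3.4, our results apply to it. We mark its invariants with primes.

The $l$-th fixed point of $M$ is a line joining $o$ to some $t^c$, where $c-1\ge c_l'$. On this line, $T_{X_0}$ splits equivariantly into summands with the following weights.

| summands | weights at $o$ | weights at $t^c$ |
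|---|---|---|
| $\mathcal O(2)$ | $c$ | $-c$ |
| $\mathcal O(1)^p$ | $c+W_l'$ | $W_l'$ |
| trivial | the rest of $[1,n]$ | the same as at $o$ |

It follows that $c=c_{l+1}$ and $W_{l+1}^-=(W_l')^-\cup\{c\}$. For $l\ge2$ we have $c\ge3$, so $-2\in W_l'$ if and only if $-2\in W_{l+1}$. Thus $k'=k-1\ge2$ and $p=2k'+1$, and Proposition 5.2 applies to $M$.

In its first alternative, $-3\in W_k'$, so $-3\in W_{k+1}$ and $r_{k+1}=1$. Lemma 4.2 then gives $n\le2k+1$, a contradiction.

In the second alternative, $W_4'=\{-7,-3,-2,-1,1\}$ by Lemma 4.3, and $c\ge10$ for $l=4$. The weight $1$ at $o$ then belongs to a trivial summand. So $1$ occurs twice in $W_5$, which is impossible.

The existence statement is proved in the next section. ∎

## 6. Examples and open problems

**Example 6.1.** A principal nilpotent has exactly one zero on every flag variety; see [R, §3.4]. This covers $\mathbb P^n$, the odd quadrics and the adjoint variety of $G_2$.

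The last of these lies in $\mathbb P^{10}$ and has $k=1$ and $n=5$. By the argument of case (b), it is not cut out by quadrics there. So equations of higher degree do give a further example, as Konarski suggested.

**Example 6.2.** For $V_5$ and the Mukai–Umemura threefold see [MU]. By [HW], exactly one other threefold of genus 12 has a vector field with a single zero. The identity component of its automorphism group is $\mathbb G_a$. So the degeneration in Theorem 1.3 can be nontrivial.

**Example 6.3.** Let $S_j$ be the space of binary forms of degree $j$. Under the principal $\mathrm{SL}_2$ of $\mathrm{Spin}_9\subset\mathrm{Spin}_{10}$, a half-spin representation is $S_{10}\oplus S_4$. The ten quadrics defining the spinor tenfold $\mathbb S$ form $S_8\oplus S_0$. Put $X=\mathbb S\cap\mathbb P(S_{10})$.

The quadrics in $S_8$ do not vanish identically on $S_{10}$. Otherwise $\mathbb S$ would contain a divisor of degree at most two, whereas the degrees of its divisors are multiples of 12. Hence they restrict to the coefficients of the transvectant $(\sigma,\sigma)_6$.

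The first five of these have linear parts at $o$ which are nonzero multiples of $y_6,\dots,y_{10}$. So $\dim T_oX\le5$. Every component of $X$ has dimension at least five, so $X$ is smooth at $o$, and therefore everywhere. It is a regular fivefold of index three and degree 12. It is presumably the fivefold of Konarski mentioned in [Hu].

**Problem 6.4.** Does the list in Theorem 1.4 remain complete for $n\ge12$?

Any further example has $k\ge3$ and $n\ge2k+3$, and contains a non-free line. Our numerical tests do not suffice: the data $n=12$, $i=2$, $W_1^+=[1,7]\cup\{9,10,11,19\}$ satisfy the conditions on $W_1$ and $d$ used in case (a).

**Problem 6.5.** Does Theorem 1.2 hold for zeros of arbitrary corank?

The obstacle is Lemma 3.2, whose proof uses that the derivatives of a single function give coordinates at the zero.
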